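\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\lu}{\mathfrak{u}}
\newcommand{\Def}{\mathcal{D}_c}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
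\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Affine Crystallographic Groups and the Volume Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baues proved that the affine crystallographic actions of a virtually polycyclic group are singled out, among the representations with certain prescribed characteristic polynomials, by the non-vanishing of one relatively invariant rational polynomial. We give a short proof in which this polynomial is the volume of the quotient, computed on a fundamental cycle of the group. The proof uses no syndetic hulls, nilpotent supplements or unipotent shadows. It also shows that the conditions on characteristic polynomials can be weakened to $\det=\pm1$. As an application we obtain a short proof of the realization theorem for finite extensions.

\medskip\hrule\medskip

\noindent 2020 Mathematics Subject Classification: Primary 57S30; Secondary 20H15, 22E40

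\smallskip

\noindent Keywords: affine crystallographic group, polycyclic group, proper action, representation variety, radiance obstruction, realization problem
\end{abstract}

\section*{Introduction}

A compact complete affine manifold is a quotient of a real vector space $V$ by a group $\Delta$ of affine maps, and its deformations come from varying the embedding of $\Delta$ in the affine group $\Aff(V)$. One therefore asks: \emph{which homomorphisms $\Delta\to\Aff(V)$ define a properly discontinuous action with compact quotient?}

For virtually polycyclic groups the answer is the main theorem of Baues's article \cite[Theorem 1.41]{Baues}. Such homomorphisms all have the same characteristic polynomials. On the variety defined by these equations, they are exactly the points where a certain polynomial $\delta$ is nonzero. The polynomial has rational coefficients and is a relative invariant for conjugation.

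The proof in \cite{Baues} first treats nilpotent groups by means of the Malcev hull, following \cite{BauesV}. A general group is then replaced by a nilpotent one, its unipotent shadow, which is built from a nilpotent supplement to the Fitting subgroup. The comparison of the two actions rests on the rigidity of algebraic hulls, on syndetic hulls \cite{FG,GS}, on semisimple splittings and on Auslander's theorem on simply transitive groups. Finally the passage to the shadow has to be shown to be algebraic. We know of no other proof.

Here we take for $\delta$ the \emph{volume}. A fundamental cycle of the group gives, under any representation, a finite chain of straight simplices in $V$. Its signed volume is a sum of determinants, and so it is a rational polynomial in the representation. For a volume preserving representation, Stokes' theorem shows that this volume vanishes unless the unipotent radical of the Zariski closure is transitive. In the transitive case, an induction along the derived series shows that the action is proper. Only textbook facts on algebraic groups and group homology are needed.

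The argument gives somewhat more than the original statement: \emph{an affine action of a virtually polycyclic group of rank $\dim V$ is properly discontinuous and cocompact if and only if it preserves volume and $\delta\neq0$.}

\paragraph{Related work}
The cohomology class behind $\delta$ is the top exterior power of the radiance obstruction of Goldman and Hirsch \cite{GH1}. The principle that such classes bound from below the dimensions of the orbits of the Zariski closure is also theirs \cite{GH2}. They prove that a closed affine manifold with parallel volume and solvable holonomy of small enough rank is complete \cite[Theorem 3.5]{GH2}. Our criterion is a counterpart of this result for representations which are not known beforehand to come from a manifold.

The link between crystallographic actions and simply transitive unipotent radicals is known; see \cite{FG} and \cite[Theorem 1.27]{Baues}, and \cite{DO} for connected groups. The passage from a proper action to a transitive radical is an argument which \cite[Lemma 2.5]{DP} attributes to Margulis. The inequality in Lemma \ref{layers} is Mostow's \cite[Lemma 4.36]{Rag}. Projection to the unipotent part of an abelian quotient is a familiar device, used for instance in \cite[Lemma 2.6]{DP} to prove cocompactness. We prove below all that we need of these results. What we add is the use of the volume as the defining polynomial, together with a direct proof of properness (Proposition \ref{proper}).

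\paragraph{Plan of the article}
Section \ref{sec:alg} contains the algebra and Section \ref{sec:vol} the topology. They are combined in Section \ref{sec:main}, where the main result is Theorem \ref{main}. Section \ref{sec:real}, on finite extensions, is an application and plays no part in that proof.

\subsection*{Notation and standard facts}

\paragraph{Affine actions}
We put $V=\bbR^n$, $n\geq1$, with volume form $\omega=dx_1\wedge\dots\wedge dx_n$, and view $\Aff(V)$ as a subgroup of $\GL_{n+1}(\bbR)$. The letter $A$ denotes a Zariski closed subgroup of $\Aff(V)$. For a homomorphism $\rho:\Delta\to A$ we write $\rho^g=g\rho g^{-1}$. We call $\rho$
\begin{itemize}
\item \emph{proper} if $\{\gamma\in\Delta\mid\rho(\gamma)K\cap K\neq\emptyset\}$ is finite for each compact $K\subset V$;
\item \emph{crystallographic} if it is injective and proper, and $\rho(\Delta)\backslash V$ is compact;
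\item \emph{volume preserving} if $\det\rho(\gamma)=\pm1$ for all $\gamma\in\Delta$.
\end{itemize}
The last two classes are denoted by $\Hom_c(\Delta,A)$ and $\Hom_v(\Delta,A)$. If $\Delta$ is finitely generated, then $\Hom(\Delta,A)$ is a real affine variety whose coordinate ring is generated by the matrix entries of the $\rho(\gamma)$. It is defined over $\bbQ$ if $A$ is.

\paragraph{Algebraic groups}
Bold letters denote complex linear algebraic groups defined over $\bbR$, and the corresponding italic letters their groups of real points. We use the following facts.
\begin{itemize}
\item[(A1)] Morphisms preserve the Jordan decomposition $g=g_ug_s$, and real elements have real Jordan components. On a commutative group, $g\mapsto g_u$ is a morphism of algebraic groups \cite[4.4, 4.7]{Borel}.
\item[(A2)] The unipotent elements of a virtually solvable group $\bG$ form a closed connected normal subgroup, the unipotent radical \cite[10.6]{Borel}. The exponential map of a unipotent group is an isomorphism of varieties over $\bbR$. In particular, a finite unipotent group is trivial.
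\item[(A3)] The orbits of a unipotent group on an affine variety are closed \cite[4.10]{Borel}.
\item[(A4)] $\bG$ is the semidirect product of its unipotent radical and a subgroup $\bL$ whose algebraic representations are completely reducible \cite{Mostow}.
\end{itemize}
A completely reducible group of affine maps has a fixed point, because the invariant hyperplane $x_{n+1}=0$ has an invariant complement. Thus, inside the affine group, $\bL$ fixes a point of $V$, and so does every real semisimple element.

\paragraph{Polycyclic groups}
The \emph{rank} of a virtually polycyclic group is its Hirsch length. A \emph{wfn-group} is a group with no nontrivial finite normal subgroup. Throughout, $\Delta$ is virtually polycyclic of rank $n$.\footnote{No other rank allows a crystallographic action on $V$, since the rank equals the virtual cohomological dimension.}

The group $\Delta$ is virtually poly-$\bbZ$, and a poly-$\bbZ$ group of rank $n$ is a Poincar\'e duality group of dimension $n$ \cite{Bieri,JW}. Hence $H_n(\Gamma;\bbZ)\cong\bbZ$ for all sufficiently small subgroups $\Gamma$ of finite index. We fix such a $\Gamma$ which is torsion-free, polycyclic and normal in $\Delta$. We also take it inside the finite index subgroup generated by all squares. Then every volume preserving $\rho$ has determinant $1$ on $\Gamma$.

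\section{Polycyclic groups and unipotent radicals}\label{sec:alg}

\paragraph{The abelian layers}
Write the derived series of $\Gamma$ in ascending order,
\[
 1=\Gamma_0\leq\Gamma_1\leq\dots\leq\Gamma_k=\Gamma .
\]
Its terms are normal in $\Delta$, and its factors are finitely generated abelian groups. So $\Delta$ acts by conjugation on the vector spaces $M_i=(\Gamma_i/\Gamma_{i-1})\otimes\bbR$, whose dimensions add up to $n$. Put
\[
 P(\gamma,T)=\prod_{i=1}^k\det\bigl(T-\gamma|_{M_i}\bigr),\qquad\gamma\in\Delta .
\]
Since $\Delta$ preserves a lattice in each $M_i$, this polynomial has integer coefficients and constant term $\pm1$.

Let $\rho:\Delta\to\GL_N(\bbR)$ be any homomorphism. Let $\bG$ and $\bG_i$ be the Zariski closures of $\rho(\Delta)$ and $\rho(\Gamma_i)$. The $\bG_i$ are normal in $\bG$, the quotients $\bG_i/\bG_{i-1}$ are commutative, and $\bG_k$ has finite index in $\bG$. Let $\bU$ be the unipotent radical of $\bG$ and put $\bU_i=\bU\cap\bG_i$, so that $\bU_0=1$ and $\bU_k=\bU$. We write $\lu$ and $\lu_i$ for the Lie algebras of $U$ and $U_i$, and put $W_i=\lu_i/\lu_{i-1}$.

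By (A1) and (A2), the unipotent part of $\bG_i/\bG_{i-1}$ is $\bU_i/\bU_{i-1}$. The logarithm identifies this commutative group with $W_i\otimes\bbC$. Hence
\[
 \pi_i:\bG_i\longrightarrow W_i\otimes\bbC,\qquad
 \pi_i(g)=\text{the class of }\log g_u ,
\]
is a surjective morphism of algebraic groups. It maps $G_i$ to $W_i$, vanishes on semisimple elements, and is equivariant for conjugation by $\bG$.

\begin{lemma}\label{layers}
We have $\dim U\leq n$. If $\dim U=n$, then $\pi_i\circ\rho$ induces an isomorphism $M_i\to W_i$ for every $i$, and
\[
 \det\bigl(T-\Ad\rho(\gamma)|_{\lu}\bigr)=P(\gamma,T)\qquad\text{for all }\gamma\in\Delta .
\]
\end{lemma}

\begin{proof}
The homomorphism $\pi_i\circ\rho:\Gamma_i\to W_i$ kills $\Gamma_{i-1}$, so it induces a $\Delta$-equivariant linear map $M_i\to W_i$. This map is onto: a linear form which vanishes on $\pi_i(\rho(\Gamma_i))$ vanishes, by Zariski density, on $\pi_i(\bG_i)=W_i\otimes\bbC$. Therefore $\dim U=\sum\dim W_i\leq\sum\dim M_i=n$. In the case of equality all these maps are isomorphisms, and the characteristic polynomials agree.
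\end{proof}

\paragraph{Simply transitive radicals}
We now take $\rho$ with values in $\Aff(V)$.

\begin{proposition}\label{proper}
If $U$ acts simply transitively on $V$, then $\rho$ is proper, and every $\gamma\in\Delta$ satisfies
\begin{equation}\label{cr}
 \det\bigl(T-\rho(\gamma)\bigr)=(T-1)\,P(\gamma,T).
\end{equation}
\end{proposition}

\begin{proof}
Here $\dim U=n$, so the equality case of Lemma \ref{layers} applies. We first show:
\begin{itemize}
\item[$(*)$] for $g\in G_i$ and $y\in V$ there is $u\in U_i$ with $uy=gy$ and $\pi_i(u)=\pi_i(g)$.
\end{itemize}
Choose $v\in U$ which carries a fixed point of $g_s$ to $y$. Then $s=vg_sv^{-1}$ is a semisimple element of $G_i$ fixing $y$. So $u=gs^{-1}\in G_i$ satisfies $uy=gy$ and $\pi_i(u)=\pi_i(g)$. Moreover $u=g_u\,(g_svg_s^{-1})\,v^{-1}$ lies in $U$. This proves $(*)$.

We prove by induction on $i$ that $\rho$ is proper on $\Gamma_i$, the case $i=0$ being trivial. Let $K\subset V$ be compact and put
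\[
 S=\{\gamma\in\Gamma_i\mid\rho(\gamma)K\cap K\neq\emptyset\},\qquad
 B=\{u\in U_i\mid uK\cap K\neq\emptyset\}.
\]
The set $B$ is compact, since an orbit map identifies $V$ with $U$ acting on itself. By $(*)$, $\pi_i(\rho(S))$ lies in the compact set $\pi_i(B)$. The map $\Gamma_i/\Gamma_{i-1}\to M_i\cong W_i$ has finite kernel, and its image is a lattice. So $S$ meets only finitely many cosets $\Gamma_{i-1}\gamma$. It meets each of them in a finite set, by the induction hypothesis applied to $K\cup\rho(\gamma)K$. Thus $S$ is finite. It follows that $\rho$ is proper on $\Gamma$, and hence on its finite extension $\Delta$.

Finally, let $\gamma\in\Delta$, and let $x\in V$ be fixed by $t=\rho(\gamma)_s$. Since $(tut^{-1})x=t(ux)$ for $u\in U$, the derivative $\lu\to V$ of the orbit map conjugates $\Ad t|_\lu$ to the linear part of $t$. Passing to semisimple parts does not change characteristic polynomials, so \eqref{cr} follows from Lemma \ref{layers}.
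\end{proof}

\section{The volume of a homomorphism}\label{sec:vol}

\paragraph{The volume polynomial}
Let $C_*(\Gamma)$ be the standard free $\bbZ\Gamma$-resolution of $\bbZ$, spanned in degree $q$ by the tuples $(\gamma_0,\dots,\gamma_q)$. We fix a finite sum
\[
 z=\sum_j m_j\,(1,\gamma_{j1},\dots,\gamma_{jn})\in C_n(\Gamma),\qquad m_j\in\bbZ,
\]
whose image in the complex of coinvariants is a cycle generating $H_n(\Gamma;\bbZ)$. In particular, $\partial z$ is a sum of chains of the form $\gamma c-c$ with $\gamma\in\Gamma$.

\begin{definition}\label{delta}
The \emph{volume polynomial} on $\Hom(\Delta,\Aff(V))$ is
\[
 \delta(\rho)=\frac{1}{n!\,[\Delta:\Gamma]}\sum_j m_j\,
 \det\bigl(\rho(\gamma_{j1})0,\dots,\rho(\gamma_{jn})0\bigr).
\]
\end{definition}

The vector $\rho(\gamma)0$ is the translation part of $\rho(\gamma)$, so $\delta$ is a polynomial function defined over $\bbQ$.

Let $S_*(X)$ denote the complex of smooth singular chains of a manifold $X$. Suppose that $X$ is contractible and that $\Gamma$ acts smoothly on it. Then there is an equivariant, augmentation preserving chain map $C_*(\Gamma)\to S_*(X)$, and any two are equivariantly chain homotopic \cite[I.7]{Brown}. We call these \emph{comparison maps}. If $\Gamma$ acts on $V$ through $\rho$, each $x\in V$ gives a comparison map $f_x$, which sends $(\gamma_0,\dots,\gamma_q)$ to the straight simplex with vertices $\rho(\gamma_0)x,\dots,\rho(\gamma_q)x$.

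\begin{lemma}\label{stokes}
Let $\rho$ be volume preserving. Then
\begin{equation}\label{integral}
 \int_{f(z)}\omega=[\Delta:\Gamma]\,\delta(\rho)
\end{equation}
for every comparison map $f:C_*(\Gamma)\to S_*(V)$. Moreover $\delta(\rho^g)=\det(g)\,\delta(\rho)$ for all $g\in\Aff(V)$.
\end{lemma}

\begin{proof}
For $f=f_0$, equation \eqref{integral} is the formula for the volume of a simplex. In general $f(z)-f_0(z)=\partial h(z)+h(\partial z)$ for an equivariant chain homotopy $h$. The integral of $\omega$ over the first term vanishes by Stokes' theorem. The second term is a sum of chains $\rho(\gamma)c-c$ with $\gamma\in\Gamma$, and the integral over these vanishes because $\rho(\Gamma)$ preserves $\omega$.

Now let $x=g^{-1}0$. The straight chain for $\rho^g$ based at $0$ is the image of $f_x(z)$ under $g$. Since $g^*\omega=\det(g)\,\omega$, the last assertion follows from \eqref{integral} for $f=f_x$.
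\end{proof}

\paragraph{Invariant submanifolds}
Proper actions and actions of nonzero volume have the following property in common.

\begin{lemma}\label{dimension}
Let $X\subset V$ be a contractible immersed submanifold on which $\Gamma$ acts smoothly through $\rho$.
\begin{itemize}
\item[i)] If $\rho$ is proper, then $\dim X=n$ and $\rho(\Gamma)\backslash X$ is a closed orientable manifold.
\item[ii)] If $\rho$ is volume preserving and $\delta(\rho)\neq0$, then $\dim X=n$.
\end{itemize}
\end{lemma}

\begin{proof}
In case i), the torsion-free group $\Gamma$ acts freely and properly on $X$. The quotient is a connected manifold of dimension at most $n$ whose $n$-th homology is $H_n(\Gamma;\bbZ)\neq0$. This gives the claim.

In case ii), choose a comparison map with values in $S_*(X)$. By \eqref{integral}, the $n$-form $\omega$ does not restrict to zero on $X$.
\end{proof}

\section{Crystallographic homomorphisms as a variety}\label{sec:main}

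\paragraph{The criterion for properness}
We keep the notation $\bG$, $\bU$ of Section \ref{sec:alg}.

\begin{proposition}\label{criterion}
For $\rho:\Delta\to\Aff(V)$ the following are equivalent:
\begin{itemize}
\item[i)] $\rho$ is proper;
\item[ii)] $\rho$ is volume preserving and $\delta(\rho)\neq0$;
\item[iii)] $U$ acts simply transitively on $V$.
\end{itemize}
If they hold, then $\rho$ satisfies \eqref{cr}, the manifold $M=\rho(\Gamma)\backslash V$ is compact, and $|\delta(\rho)|=\vol(M)/[\Delta:\Gamma]$.
\end{proposition}

\begin{proof}
Assume i) or ii). Write $\bG=\bU\bL$ as in (A4), and let $x\in V$ be fixed by $\bL$. The orbit $X=Gx=Ux$ is invariant under $\rho(\Delta)$. It is contractible, because $U$ and the stabilizer $U_x$ are contractible by (A2). So $\dim X=n$ by Lemma \ref{dimension}. The complex orbit $\bU x$ then has dimension $n$ and is closed by (A3), so it is all of $\bbC^n$. Since $\dim\bU\leq n$ by Lemma \ref{layers}, the stabilizers in $\bU$ are finite, hence trivial. The unique element of $\bU$ which carries $x$ to a given real point equals its complex conjugate, and so lies in $U$. This proves iii).

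Assume iii). Proposition \ref{proper} gives i) and \eqref{cr}. Setting $T=0$ in \eqref{cr} shows that $\rho$ is volume preserving, so $\omega$ descends to $M$. By Lemma \ref{dimension}, $M$ is closed. As $\Gamma$ acts freely on $V$, the complex $S_*(V)$ is a free resolution of $\bbZ$, with coinvariants $S_*(M)$. Hence $f_0$ induces an isomorphism $H_n(\Gamma;\bbZ)\to H_n(M;\bbZ)$, and $f_0(z)$ projects to a fundamental cycle of $M$. Now \eqref{integral} reads $[\Delta:\Gamma]\,\delta(\rho)=\pm\vol(M)\neq0$. This proves ii) and the remaining assertions.
\end{proof}

\paragraph{The restrictions on characteristic polynomials}
Let $\Delta$ be a wfn-group. The theorem in \cite{Baues} is phrased in terms of the algebraic hull $\bH_\Delta$. This is an algebraic group which contains $\Delta$ as a Zariski dense group of rational points, and whose unipotent radical has dimension $n$. With $\lu_\Delta$ the Lie algebra of that radical, one puts $\chi_U(\gamma,T)=\det(T-\Ad\gamma|_{\lu_\Delta})$ and
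\[
 \Hom_\chi(\Delta,A)=\bigl\{\rho\in\Hom(\Delta,A)\bigm|
 \det(T-\rho(\gamma))=(T-1)\chi_U(\gamma,T)\text{ for }\gamma\in\Delta_0\bigr\}.
\]
Here $\Delta_0$ is a chosen subgroup of finite index in $\Delta$. We allow any choice, including $\Delta$ itself.

Lemma \ref{layers}, applied to the inclusion of $\Delta$ in $\bH_\Delta$, shows that $\chi_U=P$. Thus $\Hom_\chi(\Delta,A)$ is simply the variety defined by the integral equations \eqref{cr} for $\gamma\in\Delta_0$. The hull is needed only for this comparison of definitions.

\paragraph{The main theorem}
The first equality below is \cite[Theorem 1.41]{Baues}. The second is the strengthening announced in the introduction.

\begin{theorem}\label{main}
Let $\Delta$ be a virtually polycyclic wfn-group with $\rank\Delta=\dim V$, and let $A\leq\Aff(V)$ be Zariski closed. Then the $\bbQ$-defined polynomial $\delta$ satisfies
\begin{align*}
 \Hom_c(\Delta,A)&=\{\rho\in\Hom_\chi(\Delta,A)\mid\delta(\rho)\neq0\}\\
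 &=\{\rho\in\Hom_v(\Delta,A)\mid\delta(\rho)\neq0\}.
\end{align*}
On both $\Hom_\chi(\Delta,A)$ and $\Hom_v(\Delta,A)$ it is a relative invariant for conjugation by $A$, with character $\det$. For crystallographic $\rho$, the number $|\delta(\rho)|$ is the volume of $\rho(\Delta)\backslash V$.
\end{theorem}

\begin{proof}
A proper homomorphism has finite kernel, so it is injective on the wfn-group $\Delta$. Its quotient is compact by Proposition \ref{criterion}. Thus proper and crystallographic mean the same here. The same proposition now gives the value of $|\delta|$ and shows that
\[
 \Hom_c(\Delta,A)=\{\rho\in\Hom_v(\Delta,A)\mid\delta(\rho)\neq0\}
 \subset\Hom_\chi(\Delta,A).
\]
If $\rho\in\Hom_\chi(\Delta,A)$, then $|\det\rho|:\Delta\to\bbR_{>0}$ is trivial on $\Delta_0$, because $P(\gamma,0)=\pm1$. It is therefore trivial on $\Delta$. So $\Hom_\chi(\Delta,A)\subset\Hom_v(\Delta,A)$, and both equalities follow. Relative invariance was proved in Lemma \ref{stokes}.
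\end{proof}

\begin{remark}
The statement in \cite{Baues} calls the polynomial unique. This has to be read as referring to a normalization, since $2\delta$ and $\delta^2$ are also rational relative invariants with the same zeros. Our normalization is geometric. The generator of $H_n(\Gamma;\bbZ)$ orients all the manifolds $\rho(\Gamma)\backslash V$, and $\delta$ is the function on $\Hom_v(\Delta,A)$ which equals the signed covolume on $\Hom_c(\Delta,A)$ and zero elsewhere.
\end{remark}

\begin{corollary}
The space $\Hom_c(\Delta,A)$ is a real affine variety, defined over $\bbQ$ if $A$ is. If $A$ preserves volume, for example if it preserves a nondegenerate bilinear form, then $\Hom_c(\Delta,A)$ is Zariski open in the whole of $\Hom(\Delta,A)$.
\end{corollary}

\begin{proof}
It is identified with $\{(\rho,t)\in\Hom_v(\Delta,A)\times\bbR\mid t\,\delta(\rho)=1\}$. In the second case $\Hom_v(\Delta,A)=\Hom(\Delta,A)$.
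\end{proof}

\begin{example}
Let $n=1$, $\Delta=\langle a\rangle\cong\bbZ$, $\Gamma=\langle a^2\rangle$ and $z=(1,a^2)$. If $\rho(a)x=\epsilon x+v$, then $\delta(\rho)=\frac12(1+\epsilon)v$. On the volume preserving locus $\epsilon=\pm1$, this is nonzero exactly for the nontrivial translations. For $\epsilon=2$ and $v\neq0$ it is nonzero although the action has a fixed point. So the condition on determinants cannot be dropped.
\end{example}

\section{Application to the realization of finite extensions}\label{sec:real}

Let $\Lambda$ be a normal subgroup of finite index in $\Delta$, and put $F=\Delta/\Lambda$. The extension is \emph{effective} if $F\to\Out(\Lambda)$ is injective. Through this map $F$ acts on the deformation space $\Def(\Lambda,A)=\Hom_c(\Lambda,A)/A$.

The following realization criterion is also due to Baues; see \cite[Theorem 3.4, Corollary 3.33]{Baues} for virtually nilpotent groups and \cite{BauesU} for virtually polycyclic ones. We keep his idea of splitting over the unipotent centralizer \cite[Proposition 3.28]{Baues}. Applying it to the graph of the representation makes the reduction to split extensions unnecessary.

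\begin{theorem}
If the extension is effective, then restriction is a bijection from $\Def(\Delta,A)$ to the fixed point set $\Def(\Lambda,A)^F$. In particular, $\Delta$ is isomorphic to a crystallographic subgroup of $A$ if and only if $F$ fixes a point of $\Def(\Lambda,A)$.
\end{theorem}

\begin{proof}
Let $\rho\in\Hom_c(\Lambda,A)$, and let $C$ be the centralizer of $\rho(\Lambda)$ in $A$. By Proposition \ref{criterion}, applied to $\Lambda$, the real algebraic group $C$ centralizes a transitive group. So it acts freely on $V$ and has no nontrivial semisimple elements. Hence $C$ is unipotent.

Let $D\leq\Delta\times A$ be the graph of $\rho$, and let $E$ be its normalizer. Thus $E$ consists of the pairs $(\gamma,a)$ with $\rho(\gamma\lambda\gamma^{-1})=a\rho(\lambda)a^{-1}$ for all $\lambda\in\Lambda$. The class $[\rho]$ is fixed by $F$ exactly when $E$ projects onto $\Delta$. This is certainly so if $\rho$ extends to $\Delta$. Conversely, if $[\rho]$ is fixed, there is an exact sequence
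\[
 1\longrightarrow C\longrightarrow E/D\longrightarrow F\longrightarrow1 .
\]
The graphs of the homomorphisms $\Delta\to A$ extending $\rho$ are precisely the preimages in $E$ of the complements to $C$. The factors of the upper central series of $C$ are real vector spaces, and $H^1$ and $H^2$ of a finite group vanish with such coefficients \cite[III.10]{Brown}. By induction along this series, complements exist and are conjugate under $C$. So $\rho$ has an extension, unique up to conjugation by $C$.

Every extension is proper and has compact quotient, since $F$ is finite. Its kernel is a normal subgroup which meets $\Lambda$ trivially, and so centralizes $\Lambda$. By effectiveness the kernel lies in $\Lambda$, and is therefore trivial. Thus every extension is crystallographic, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baues} O. Baues, \emph{Deformation spaces for affine crystallographic groups}, arXiv:0809.0829.

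\bibitem{BauesV} O. Baues, \emph{Varieties of discontinuous groups}, in: Crystallographic groups and their generalizations, Contemp. Math. 262, Amer. Math. Soc., 2000.

\bibitem{BauesU} O. Baues, \emph{Finite extensions and unipotent shadows of affine crystallographic groups}, C. R. Acad. Sci. Paris, Ser. I 335 (2002), 785--788.

\bibitem{Bieri} R. Bieri, \emph{Gruppen mit Poincar\'e-Dualit\"at}, Comment. Math. Helv. 47 (1972), 373--396.

\bibitem{Borel} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in Math. 126, Springer, 1991.

\bibitem{Brown} K. S. Brown, \emph{Cohomology of groups}, Graduate Texts in Math. 87, Springer, 1982.

\bibitem{DP} K. Dekimpe, N. Petrosyan, \emph{Crystallographic actions on contractible algebraic manifolds}, arXiv:1007.2749.

\bibitem{DO} J. Der\'e, M. Origlia, \emph{Simply transitive NIL-affine actions of solvable Lie groups}, arXiv:2004.12774.

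\bibitem{FG} D. Fried, W. M. Goldman, \emph{Three-dimensional affine crystallographic groups}, Adv. Math. 47 (1983), 1--49.

\bibitem{GH1} W. M. Goldman, M. W. Hirsch, \emph{The radiance obstruction and parallel forms on affine manifolds}, Trans. Amer. Math. Soc. 286 (1984), 629--649.

\bibitem{GH2} W. M. Goldman, M. W. Hirsch, \emph{Affine manifolds and orbits of algebraic groups}, Trans. Amer. Math. Soc. 295 (1986), 175--198.

\bibitem{GS} F. Grunewald, D. Segal, \emph{On affine crystallographic groups}, J. Differential Geom. 40 (1994), 563--594.

\bibitem{JW} F. E. A. Johnson, C. T. C. Wall, \emph{On groups satisfying Poincar\'e duality}, Ann. of Math. 96 (1972), 592--598.

\bibitem{Mostow} G. D. Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J. Math. 78 (1956), 200--221.

\bibitem{Rag} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\end{thebibliography}

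\end{document}
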